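\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\vep{\varepsilon}
\def\rmin{r_{\min}}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimA}{dim_A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
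\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sub}{sub}
\newcommand{\bi}{{\bf i}}

\begin{document}

\title[Visible parts and dense rotations]{On visible parts of self-similar sets with dense rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 28A80; secondary 37A35, 22C05.}
\keywords{Visible part, dimension, self-similar set}

\begin{abstract}
Let $d\ge3$, $d\ne4$. We consider strongly separated self-similar sets in $\R^d$ with a small common contraction ratio and dimension above $d-1$. For an open and dense set of parameters, we prove that the visible part from every hyperplane and from every point has Assouad dimension $d-1$ and positive and finite $(d-1)$-dimensional measure. This follows from a bound valid for all weakly separated self-similar sets whose rotations are algebraic and whose projections have interior points: the Assouad dimension of a visible part can exceed $d-1$ only if many cylinders have their rotations in one coset of a proper closed subgroup. The proof combines an entropy estimate for a skew product with Bourgain--Gamburd flattening.
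\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A point of a compact set $K\subset\R^d$ is visible from a hyperplane, or from a point, if the shortest segment joining it to the observer contains no other point of $K$ (see \eqref{visibledef}). A visible part has the same projection as $K$. Hence, by the Marstrand--Mattila projection theorem, almost all visible parts have Hausdorff dimension at least $\min\{\dimH(K),d-1\}$, see \cite{JJMO}. The visibility conjecture \cite[Problem 11]{Mat04} asserts equality, which is an issue only when $\dimH(K)>d-1$.

For general compact sets the conjecture is false. After the bounds of Orponen \cite{O23} and D\k{a}browski \cite{D}, Orponen and Rutar \cite{OR} obtained the almost sure upper bound $\frac32$ in the plane, and Orponen \cite{O26} constructed a set attaining it. He, Jian and Liang \cite{HJL} derived the sharp bound $d-\frac12$ in $\R^d$. For self-similar sets the question is listed as open in \cite{O26}, and the estimates for Ahlfors regular sets in \cite{D,LT} do not reach $d-1$. The conjecture has been verified for quasicircles, graphs and some rotation-free self-similar sets \cite{JJMO}, for fractal percolation \cite{AJJRS} and for some planar self-affine sets \cite{R}. Falconer and Fraser \cite{FF} proved it, in all directions, for planar self-similar sets with the convex open set condition whose projections are intervals. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Suomala and Wu \cite{JJSW} treated weakly separated self-similar sets in $\R^d$ with finite rotation groups. They bounded the Assouad dimension of every visible part by the larger of $d-1$ and the dimensions of the penetrable parts, that is, of the parts of $K$ lying above the boundaries of its projections. They deduced the conjectured bound when these boundaries have dimension at most $d-2$. When the boundaries are fractal, the penetrable parts may have dimension larger than $d-1$.

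We show that noncommuting rotations force the penetrable parts to be small, however irregular the boundaries of the projections are. Let $d\ge3$, $d\ne4$. Theorem~\ref{main} concerns weakly separated systems with algebraic rotations and whose attractors have projections with interior points. It bounds the Assouad dimension of every visible part by the larger of $d-1$ and an exponent counting the cylinders whose rotations lie in one coset of a proper closed subgroup. In $\R^3$ this exponent vanishes if the rotations are free, and then all visible parts have positive and finite area, see Corollary~\ref{corollary}. In Theorem~\ref{generic} there is no assumption on algebraicity or on projections: for an open and dense set of strongly separated systems with a small common ratio and dimension above $d-1$, all visible parts have Assouad dimension $d-1$ and positive and finite $(d-1)$-dimensional measure. For these generic sets the conjecture thus holds with no exceptional directions or viewpoints, and at the level of measure. We do not settle it for all self-similar sets. Section~\ref{examples} contains examples and comments on the hypotheses.

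\section{Results}\label{results}

Throughout, $d\ge3$, $d\ne4$ and $k:=d-1$. Thus $G:=\SO(d)$ is a simple Lie group. Let $\Lambda$ be a finite set and let $\cF:=\{f_i(x):=r_iO_ix+t_i\}_{i\in\Lambda}$, where $0<r_i<1$, $O_i\in G$ and $t_i\in\R^d$. The attractor of $\cF$ is denoted by $K$, and $\rmin:=\min_ir_i$. For a finite word $u\in\Lambda^*$, the map $f_u:=f_{u_1}\circ\dots\circ f_{u_{|u|}}$ has ratio $r_u$ and rotation $O_u$, and $u|_j$ is the prefix of length $j$. The \emph{rotation group} $G(\cF)$ is the closure of $\{O_u\mid u\in\Lambda^*\}$. The system satisfies the \emph{weak separation condition} if $\Id$ is isolated in $\{f_u^{-1}\circ f_v\mid u,v\in\Lambda^*\}$. This holds, in particular, if it is \emph{strongly separated}, meaning that the sets $f_i(K)$ are disjoint. We say that $\cF$ has \emph{algebraic rotations} if all entries of the matrices $O_i$ are algebraic numbers; the ratios and translations may be arbitrary.

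Let $Y$ be a point or a hyperplane disjoint from $K$, and let $x_Y$ be the point of $Y$ nearest to $x$. The \emph{visible part of $K$ from $Y$} is
\begin{equation}\label{visibledef}
 V_Y(K):=\{x\in K\mid [x,x_Y]\cap K=\{x\}\}.
\end{equation}
The rays issuing from the point $Y$, or perpendicularly from the hyperplane $Y$, are the \emph{rays of sight}. For $\theta\in S^k$, let $P_\theta$ be the orthogonal projection onto $\theta^\perp$. We write $\cN(E,\delta)$ for the least number of balls of radius $\delta$ covering $E$, and $\lesssim$ for an inequality up to a constant factor. The Assouad dimension $\dimA(V)$ is the infimum of those $b$ for which there is $C$ such that
\begin{equation}\label{regular}
 \cN(V\cap B(x,R),\delta)\le C(R/\delta)^b\quad\text{for all }x\in\R^d\text{ and }0<\delta\le R.
\end{equation}

\begin{definition}
The \emph{subgroup exponent} of $\cF$ is
\[
 \sub(\cF):=\limsup_{\delta\to0}\frac{\log\sup_{g,H}\#\{f_u\mid r_u\ge\delta,\ O_u\in gH\}}{-\log\delta},
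\]
where $g\in G$ and $H$ ranges over the proper closed subgroups of $G$.
\end{definition}

\begin{theorem}\label{main}
Suppose that $\cF$ has algebraic rotations and satisfies the weak separation condition, and that $\Int(P_\theta(K))\ne\emptyset$ for all $\theta\in S^{d-1}$. Let $b\ge d-1$ and $b>\sub(\cF)$. Then every visible part $V$ of $K$ satisfies \eqref{regular}, and one constant $C$ serves for all hyperplanes having $K$ on one side. In particular,
\[
 \dimA(V)\le\max\{d-1,\sub(\cF)\}.
\]
If $\sub(\cF)<d-1$, then every visible part satisfies
\begin{equation}\label{sharp}
 \dimH(V)=\dimA(V)=d-1\quad\text{and}\quad0<\cH^{d-1}(V)<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{corollary}
Let $d=3$ and let $\cF$ be as in Theorem~\ref{main}. If the rotations $O_i$ are free generators of a free group, then every visible part of $K$ has Assouad dimension $2$ and positive and finite area.
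\end{corollary}

\begin{proof}
A proper closed subgroup of $\SO(3)$ is virtually abelian, so it meets a free group in a cyclic group. In a free group, a coset of a cyclic subgroup contains at most $4n+1$ elements of length at most $n$. Hence $\sub(\cF)=0$.
\end{proof}

We first reduce Theorem~\ref{main} to a counting problem. Order $\Lambda^*$ by length and then lexicographically, and call $u$ \emph{reduced} if it is the first word representing the map $f_u$. Subwords of reduced words are reduced. For $0<\delta\le1$, let $\Lambda(\delta)$ be the set of reduced words with $\rmin\delta<r_u\le\delta$. The sets $f_u(K)$, $u\in\Lambda(\delta)$, cover $K$. Under the weak separation condition,
\begin{equation}\label{wsc}
 \#\{u\in\Lambda(\delta)\mid f_u(K)\cap B(x,\delta)\ne\emptyset\}\lesssim1
\end{equation}
uniformly in $x$ and $\delta$ (compare \cite{Z}). Indeed, if $v$ is one of these words, the maps $f_v^{-1}\circ f_u$ form a uniformly separated subset of a fixed compact set of similarities.

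The next definition is a stable, symbolic variant of the penetrable part of \cite{JJSW}.

\begin{definition}
A family $\cU$ of affine lines is \emph{opaque} if it is open, it contains lines of every direction, all its lines meet $K$, and $f_i(\cU)\subset\cU$ for all $i$. Given such a family, fix a closed ball $B$ containing the $\rmin^{-1}$-neighbourhood of $K$ and such that $f_i(B)\subset B$ for all $i$. A reduced word $u$ is \emph{penetrable in direction $\theta$}, written $u\in\cP_\theta$, if $f_u(B)$ meets a line outside $\cU$ having a direction vector within distance $r_u$ of $\theta$. For $a>0$, set
\[
 Z_n(a):=\max_{\theta\in S^k}\sum_{u\in\cP_\theta\cap\Lambda^n}r_u^a.
\]
\end{definition}

The set $\{\theta\mid u\in\cP_\theta\}$ is closed. Applying $f_v^{-1}$ to the line in the definition gives
\begin{equation}\label{subword}
 vwv'\in\cP_\theta\implies w\in\cP_{O_v^{-1}\theta}.
\end{equation}
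Consequently, $Z_{n+l}(a)\le Z_n(a)Z_l(a)$.

\begin{lemma}\label{basic}
\textup{(a)} If $G(\cF)=G$ and all projections $P_\theta(K)$ have interior points, then an opaque family exists.

\textup{(b)} If an opaque family exists, then $\cH^k(V)>0$ for every visible part $V$.

\textup{(c)} Given an opaque family, there is $0<c<1$ such that the sets
\[
 S(\theta,\delta):=\bigcup\{P_\theta(f_w(K))\mid w\in\cP_\theta,\ r_w\le\delta\}
\]
satisfy $\cN(S(\theta,\delta),\delta)\lesssim\delta^{-(k-c)}$ uniformly in $\theta$ and $0<\delta\le1$.
\end{lemma}

\begin{proof}
(a) As $B'$ ranges over the balls with rational centre and radius, the closed sets $\{\theta\mid P_\theta(B')\subset P_\theta(K)\}$ cover $S^k$. By Baire's theorem one of them has interior points. So the interior $\cU$ of the set of lines meeting $K$ is nonempty. It satisfies $f_i(\cU)\subset\cU$, and it contains lines of every direction since the rotations $O_u$ are dense in $G$.

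For the other claims, compactness of $S^k$ gives $\rho_0>0$ for which the following holds when $u$ is the empty word, and hence for all $u$:
\begin{itemize}
\item[$(*)$] for every $\theta$ there is $z\in f_u(K)$ such that $f_u(\cU)$ contains all lines which meet $B(z,\rho_0r_u)$ and have direction within $\rho_0$ of $\theta$.
\end{itemize}

(b) Apply $(*)$ with $r_u$ small and with $\theta$ the direction of a ray of sight meeting $f_u(K)$. It shows that an open set of rays of sight meet $K$, and therefore $V$. The orthogonal or radial projection along these rays is Lipschitz on $K$, so $\cH^k(V)>0$.

(c) Let $y\in S(\theta,\delta)$ and $C\delta\le\vep\le1$, where $C$ is a large constant. Choose $u\in\Lambda(\vep)$ with $y\in P_\theta(f_u(K))$, and $z$ as in $(*)$. Then $S(\theta,\delta)$ misses $B(P_\theta z,\rho_0r_u/2)$, for otherwise a line outside $\cU$ with direction within $\delta$ of $\theta$ would pass within $\rho_0r_u/2+O(\delta)$ of $z$. Since $|P_\theta z-y|\lesssim\vep$, the set $S(\theta,\delta)$ is uniformly porous at the scales between $C\delta$ and $1$. Hence, for a large fixed $M$, every $M$-adic cube of $\theta^\perp$ with side length between $M\delta$ and $1$ has a child missing $S(\theta,\delta)$. The claim follows with $M^{k-c}=M^k-1$.
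\end{proof}

\begin{proposition}\label{count}
Assume the weak separation condition, and suppose that $Z_n(a)<1$ for some opaque family and some $n$ and $a$. If $b\ge k$ and $b>a$, then every visible part satisfies \eqref{regular}, with one constant for all hyperplanes having $K$ on one side.
\end{proposition}

\begin{proof}
By submultiplicativity $\sum_lZ_l(a)<\infty$. Hence, uniformly in $\theta$,
\begin{equation}\label{fewpen}
 \#\{w\in\cP_\theta\mid r_w\ge\delta\}\lesssim\delta^{-a}.
\end{equation}
Call $Y$ \emph{distant} if it is a hyperplane having $K$ on one side or a point with $\dist(Y,K)\ge1$. Suppose first that $Y$ is distant, and let $M(\delta)$ be the number of words $u\in\Lambda(\delta)$ for which $f_u(K)$ meets $V:=V_Y(K)$. We show that $M(\delta)\lesssim\delta^{-b}$, uniformly in $Y$.

Let $A$ be large and let $\delta\le\delta_0(A)$ be small. Partition the rays of sight into bundles so that $O(\delta^{-k})$ bundles meet $K$ and so that, whenever a ray contains a point $x\in K$, all rays of its bundle pass within $\delta$ of $x$. For each $u$ counted by $M(\delta)$, choose $x_u\in V\cap f_u(K)$ and write $u=vw$ with $v\in\Lambda(A\delta)$. We say that $u$ is of the first kind if every ray in the bundle of $x_u$ meets $f_v(K)$.

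Let $u$ and $u'$ be of the first kind and belong to the same bundle. The ray through the visible point $x_{u'}$ meets $f_v(K)$, so $\dist(x_{u'},Y)\le\dist(x_u,Y)+A\delta\diam(K)$. The same holds with $u$ and $u'$ interchanged, and thus $|x_u-x_{u'}|\lesssim A\delta$. By \eqref{wsc}, there are at most $C_A\delta^{-k}$ words of the first kind.

For any other $u=vw$, there is a line $\ell$ which contains a ray of sight, passes within $\delta$ of $x_u$ and misses $f_v(K)$. The line $f_v^{-1}(\ell)$ is outside $\cU$. It passes within $\delta/r_v<r_w/\rmin$ of $f_w(K)$, so it meets $f_w(B)$. Its direction is within $O(A\delta)$ of a vector $\theta_v$ depending only on $v$ and $Y$. As $r_w>\rmin/A$ and $\delta\le\delta_0(A)$, we get $w\in\cP_{\theta_v}$. Since $f_v(K)$ meets $V$, \eqref{fewpen} gives
\[
 M(\delta)\le C_A\delta^{-k}+CA^aM(A\delta),
\]
where $C$ does not depend on $A$. Fix $A$ with $CA^{a-b}\le\frac12$. Iteration shows that $\delta^bM(\delta)$ is bounded.

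For general $Y$, we have $V_Y(K)\cap f_u(K)\subset f_u(V_{f_u^{-1}(Y)}(K))$. Here $f_u^{-1}(Y)$ is distant once $r_u$ is small enough, and for all $u$ if $Y$ is distant. Covering $K\cap B(x,R)$ by cylinders and using \eqref{wsc} gives \eqref{regular}.
\end{proof}

To estimate $Z_n(a)$ we use the flattening lemma of Bourgain and Gamburd \cite{BG}, in the form proved for compact simple Lie groups by Benoist and de Saxc\'e \cite[Lemma 2.5]{BS}. Give $G$ its Haar probability measure and a bi-invariant Riemannian metric. Let $E^{(\rho)}$ be the $\rho$-neighbourhood of $E\subset G$, let $\iota_\Delta$ be the indicator function of $B(\Id,\Delta)$ normalised in $L^1$, and put $\nu_\Delta:=\nu*\iota_\Delta$.

\begin{theorem}\label{flat}
For all $\alpha,\kappa>0$ there is $\vep>0$ such that the following holds for small $\Delta>0$. Let $\nu$ be a symmetric probability measure on $G$ with $\|\nu_\Delta\|_2^2\ge\Delta^{-\alpha}$, and suppose that $\nu*\nu(H^{(\rho)})\le\Delta^{-\vep}\rho^\kappa$ for all $\rho\ge\Delta$ and all proper closed connected subgroups $H$. Then $\|\nu_\Delta*\nu_\Delta\|_2\le\Delta^\vep\|\nu_\Delta\|_2$.
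\end{theorem}

The next two lemmas adapt standard steps from \cite{BG,BS}. For a function $\varphi$ on $S^k$, put $A_\nu\varphi(\theta):=\int\varphi(g^{-1}\theta)\,d\nu(g)$.

\begin{lemma}\label{decay}
For all $\kappa>0$ and $0<\beta<\frac12$ there is $\tau>0$ such that the following holds for small $\Delta$. Let $\nu$ be a probability measure on $G$ with $\nu((gH)^{(\rho)})\le\Delta^{-\tau}\rho^\kappa$ for all $\rho\ge\Delta$, all $g\in G$ and all proper closed connected subgroups $H$. Then $A_\nu$ has norm at most $\Delta^\tau$ on the span in $L^2(S^k)$ of the spherical harmonics with degree between $\Delta^{-\beta}$ and $\Delta^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\check\nu$ be the image of $\nu$ under inversion and put $\eta_j:=(\nu*\check\nu)^{*2^j}$. The hypothesis is preserved by left and right translations, so it holds for all $\eta_j$. As $\iota_\Delta$ is central and $\iota_\Delta\lesssim\iota_\Delta*\iota_\Delta$, we have $(\eta_{j+1})_\Delta\lesssim(\eta_j)_\Delta*(\eta_j)_\Delta$. Moreover, $\|(\eta_0)_\Delta\|_2^2\lesssim\Delta^{-\dim G}$. If $\tau$ is small, Theorem~\ref{flat} therefore gives $j\le j_0(\kappa,\beta)$ with $\|(\eta_j)_\Delta\|_2^2\le\Delta^{-\beta/2}$.

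Let $\pi$ be the irreducible representation on the harmonics of one of the given degrees. Then $\dim\pi\ge\Delta^{-\beta}$ and $\|\pi(\iota_\Delta)-\Id\|\lesssim\Delta^{1/2}$. Plancherel's formula yields
\[
 \|\pi(\nu)\|^{2^{j+1}}=\|\pi(\eta_j)\|\le2(\dim\pi)^{-1/2}\|(\eta_j)_\Delta\|_2\le2\Delta^{\beta/4}.\qedhere
\]
\end{proof}

Let $\mathfrak g$ be the Lie algebra of $G$, and let $W$ be the orthogonal complement of the $G$-fixed vectors in the exterior algebra of $\mathfrak g$. This subspace is defined over $\Q$. So, in a suitable basis, $g\in G$ acts on $W$ by a matrix $\pi_W(g)$ whose entries are rational polynomials in those of $g$. Every proper closed connected subgroup $H$ fixes a nonzero vector of $W$. This is clear if $H$ is trivial. Otherwise $H$ fixes the wedge product of a basis of its Lie algebra, and this vector is not fixed by $G$ because $\mathfrak g$ is simple.

\begin{lemma}\label{dioph}
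If $\cF$ has algebraic rotations, there is $C_1\ge1$ with the following property. For all $l\ge1$, $g\in G$ and proper closed connected subgroups $H$, the rotations $O_u$, $u\in\Lambda^l$, which lie within $e^{-C_1l}$ of $gH$ belong to a single coset of a proper closed subgroup.
\end{lemma}

\begin{proof}
Let $O_v$ be one of these rotations and let $\mathcal R$ be the set of the corresponding products $O_v^{-1}O_u$. We must show that $\mathcal R$ does not generate a dense subgroup. If it does, it fixes no nonzero vector of $W$. Then an invertible matrix $M$ can be formed from rows of the matrices $\pi_W(g')-\Id$, $g'\in\mathcal R$. The number $\det M\ne0$ lies in a fixed number field, and its denominator and its conjugates are at most $e^{Cl}$ in modulus. Taking the norm gives $|\det M|\ge e^{-C'l}$, where $C'$ depends only on $\cF$. On the other hand, $M$ has bounded entries and maps a unit vector fixed by $H$ to a vector of length $O(e^{-C_1l})$. Thus $|\det M|\lesssim e^{-C_1l}$, a contradiction if $C_1$ is large.
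\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{core}
Suppose that $\cF$ has algebraic rotations and satisfies the weak separation condition. Fix an opaque family, and let $c$ be as in Lemma~\ref{basic}. If $a>\max\{k-c,\sub(\cF)\}$, then $Z_n(a)<1$ for some $n$.
\end{proposition}

\begin{proof}
Suppose that $Z_n(a)\ge1$ for all $n$. We construct a random direction and a random word penetrable in that direction. We show that they are almost independent and that the direction is well spread, and then contradict a projection estimate.

\emph{Step 1: an invariant measure.} Define $T(\bi,\theta):=(i_2i_3\dots,O_{i_1}^{-1}\theta)$ on $\Lambda^\N\times S^k$. For a $T$-invariant probability measure $\lambda$, let $h(\lambda)$ be the entropy of its first marginal under the shift, and let $\chi(\lambda):=-\int\log r_{i_1}\,d\lambda$. Take a direction $\theta$ attaining $Z_n(a)$, and let $\lambda_n$ give mass $r_u^a/Z_n(a)$ to $(u\bi_0,\theta)$ for each $u\in\cP_\theta\cap\Lambda^n$, where $\bi_0\in\Lambda^\N$ is fixed. Under $\lambda_n$, the entropy of the first $n$ letters is $\log Z_n(a)-a\E\log r_u\ge-a\E\log r_u$. As in Misiurewicz's proof of the variational principle \cite[Theorem 9.10]{W}, a limit point $\lambda$ of the measures $\frac1n\sum_{j<n}T^j\lambda_n$ is invariant and satisfies $h(\lambda)\ge a\chi(\lambda)$. By \eqref{subword} and closedness,
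\begin{equation}\label{aspen}
 \bi|_n\in\cP_\theta\text{ for all }n\text{ and }\lambda\text{-almost all }(\bi,\theta).
\end{equation}
Passing to an ergodic component, we may assume that $\lambda$ is ergodic. Write $h:=h(\lambda)$ and $\chi:=\chi(\lambda)$.

Let $(\bi,\theta)$ have law $\lambda$. Put $w_n:=\bi|_n$ and $p(u):=\lambda(w_{|u|}=u)$, and let $m$ be the law of $\theta$. By invariance, $m$ is also the law of $\theta_n:=O_{w_n}^{-1}\theta$. The Shannon--McMillan--Breiman and Birkhoff theorems give $\vep_n\to0$ such that the set $\Gamma_n$ of the words $w\in\Lambda^n$ satisfying
\begin{equation}\label{typical}
 |\log p(w|_j)+hj|\le\vep_nn\quad\text{and}\quad|\log r_{w|_j}+\chi j|\le\vep_nn\quad\text{for all }j\le n
\end{equation}
has $p(\Gamma_n)\to1$. These words are reduced by \eqref{aspen}.

\emph{Step 2: almost independence.} Let $[\theta]$ be the dyadic cube of $\R^d$ of a fixed generation containing $\theta$, and let $\mathrm H$ denote Shannon entropy. Since rotations are isometries, $[\theta]$ and $w_{jn}$ determine $[\theta_{jn}]$ up to boundedly many possibilities. By invariance,
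\[
 \mathrm H(w_n\mid[\theta])=\mathrm H(i_{jn+1}\dots i_{(j+1)n}\mid[\theta_{jn}])\ge\mathrm H(w_{(j+1)n}\mid w_{jn},[\theta])-C_d.
\]
Averaging over $0\le j<J$ gives $\mathrm H(w_n\mid[\theta])\ge\frac1J(\mathrm H(w_{Jn})-\mathrm H([\theta]))-C_d$. Let first $J$ and then the generation tend to infinity. We obtain $\mathrm H(w_n\mid\theta)\ge nh-C_d$. So the mutual information $I_n$ of $w_n$ and $\theta$ is at most $\mathrm H(w_n)-nh+C_d=o(n)$. For a Borel set $E\subset\Lambda^n\times S^k$, the data processing inequality gives
\[
 -\lambda((w_n,\theta)\in E)\log(p\times m)(E)\le I_n+\log2.
\]
Therefore, along any sequence of $n$ tending to infinity,
\begin{equation}\label{indep}
 \lambda((w_n,\theta)\in E_n)\gtrsim1\implies(p\times m)(E_n)\ge e^{-o(n)}.
\end{equation}

\emph{Step 3: the rotations avoid cosets.} Let $\nu_n$ be the law of $O_{w_n}$ conditioned on $w_n\in\Gamma_n$. Fix $\sub(\cF)<a'<a$ and put $\kappa:=(h-a'\chi)/C_1>0$. We claim that
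\begin{equation}\label{nonconc}
 \nu_n((gH)^{(\rho)})\le e^{o(n)}\rho^\kappa
\end{equation}
uniformly over $\rho\ge e^{-n}$, $g\in G$ and proper closed connected subgroups $H$. We may assume that $l:=\lfloor-\log\rho/C_1\rfloor\ge1$. Fix $v\in\Lambda^{n-l}$ and consider the words $u$ with $vu\in\Gamma_n$ and $O_{vu}\in(gH)^{(\rho)}$. By Lemma~\ref{dioph}, their rotations lie in one coset of a proper closed subgroup. They are reduced, and $r_u\ge e^{-\chi l-2\vep_nn}$ by \eqref{typical}. Hence there are at most $e^{a'\chi l+o(n)}$ of them. Each satisfies $p(vu)\le p(v)e^{-hl+2\vep_nn}$, and summing over $u$ and $v$ proves \eqref{nonconc}.

\emph{Step 4: the direction is well spread.} Let $\sigma$ be the uniform probability measure on $S^k$. Partition $S^k$ into cells $Q$ of diameter at most $\delta$ with $\sigma(Q)$ comparable to $\delta^k$. Fix $0<\vep<1$, and call $Q$ \emph{light} if $m(Q)\le\delta^{k-\vep}$ and \emph{heavy} otherwise. We claim that the total $m$-measure of the light cells is bounded away from zero as $\delta\to0$.

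Suppose that it tends to zero along a sequence of $\delta$. Put $\Delta:=\delta^{2(k+2)}$, $n:=\lceil-\log\Delta\rceil$ and $\nu:=\nu_n$. By \eqref{nonconc} and Lemma~\ref{decay}, there is $\tau>0$ such that, for small $\delta$, the operator $A_\nu$ has norm at most $\delta^\tau$ on the harmonics with degree between $\delta^{-\vep/(2k)}$ and $\delta^{-(k+2)}$.

On a heavy cell $Q$, let $L$ be the integer with $\delta^{(L+1)\tau}<m(Q)\le\delta^{L\tau}$, and put $L:=0$ on the light cells. The integer $L(\theta_n)-L(\theta)$ has mean zero and modulus at most $k/\tau$, so it is nonpositive with probability at least $(1+k/\tau)^{-1}$. Hence there is $j=j(\delta)$ such that, with probability bounded away from zero,
\[
 w_n\in\Gamma_n,\qquad\theta\in E\qquad\text{and}\qquad\theta_n\in E',
\]
where $E$ and $E'$ are the unions of the heavy cells with $L=j$ and with $L\le j$, respectively. By \eqref{indep}, $\int_EA_\nu1_{E'}\,dm\ge\delta^{o(1)}$.

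Let $0\le\varphi\le1$ be a $\delta^{-1}$-Lipschitz function which equals $1$ on the $\delta$-neighbourhood of $E'$ and vanishes outside its $2\delta$-neighbourhood. Let $\psi:=\sum_{Q\subset E}m(Q)\sigma(Q)^{-1}1_Q$. Then
\begin{equation}\label{large}
 \int\psi A_\nu\varphi\,d\sigma\ge\int_EA_\nu1_{E'}\,dm\ge\delta^{o(1)}.
\end{equation}
Counting cells, we find
\[
 \|\varphi\|_1\lesssim\delta^\vep,\qquad\|\varphi\|_2^2\lesssim\delta^{k-(j+1)\tau},\qquad\|\psi\|_1\le1,\qquad\|\psi\|_2^2\lesssim\delta^{j\tau-k}.
\]
Write $\varphi=\varphi_1+\varphi_2+\varphi_3$, where the three terms consist of the harmonics with degree below, within and above the range just mentioned. The projection onto the harmonics of degree at most $J$ has a kernel bounded by $O(J^k)$, so $\|\varphi_1\|_\infty\lesssim\delta^{\vep/2}$. Further, $\|A_\nu\varphi_2\|_2\|\psi\|_2\lesssim\delta^{\tau/2}$ and $\|\varphi_3\|_2\lesssim\delta^{k+2}\|\nabla\varphi\|_2\lesssim\delta^{k+1}$. The left side of \eqref{large} is thus $O(\delta^{\vep/2}+\delta^{\tau/2}+\delta)$. This contradiction proves the claim.

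\emph{Step 5: projecting.} Now let $\delta:=e^{-\chi n}$, and let $m'$ be the restriction of $m$ to the light cells. Then $m'(B(\theta,\rho))\lesssim\delta^{-\vep}\rho^k$ for $\rho\ge\delta$. Fix $x_0\in K$, and let $\mu$ be the sum of the point masses $p(w)$ at $f_w(x_0)$, $w\in\Gamma_n$. We have
\begin{equation}\label{frostman}
 \mu(B(x,\rho))\le\delta^{-o(1)}\rho^a\quad\text{for }\delta\le\rho\le1.
\end{equation}
Indeed, by \eqref{typical} and \eqref{wsc}, the words contributing to $B(x,\rho)$ have at most $\delta^{-o(1)}$ different prefixes of length $\lfloor-\log\rho/\chi\rfloor$, and each of these has probability at most $\delta^{-o(1)}\rho^{h/\chi}$.

By Step 4 and \eqref{aspen}, with probability bounded away from zero, $\theta$ is in a light cell and $w_n\in\Gamma_n\cap\cP_\theta$. So \eqref{indep} gives
\[
 \int\mu\bigl(P_\theta^{-1}(S(\theta,e^{\vep_nn}\delta))\bigr)\,dm'(\theta)\ge\delta^{o(1)}.
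\]
By Lemma~\ref{basic}(c), the set $S(\theta,e^{\vep_nn}\delta)$ is a union of at most $\delta^{-(k-c)-o(1)}$ disjoint sets of diameter at most $\delta$. We finish as in the usual proof of Marstrand's theorem. The Cauchy--Schwarz inequality, Fubini's theorem and \eqref{frostman} give
\begin{align*}
 \delta^{k-c+o(1)}&\le\int(\mu\times\mu)\{(x,x')\mid|P_\theta(x-x')|\le\delta\}\,dm'(\theta)\\
 &\lesssim\delta^{-\vep}\iint\min\Bigl\{1,\frac{\delta^k}{|x-x'|^k}\Bigr\}\,d\mu(x)\,d\mu(x')\le\delta^{\min\{a,k\}-\vep-o(1)}.
\end{align*}
Since $\min\{a,k\}>k-c$, this is false for small $\vep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G(\cF)\ne G$, then $\#\Lambda(\delta)\lesssim\delta^{-b}$ for every $b>\sub(\cF)$, and $K$ itself satisfies \eqref{regular} by \eqref{wsc}. In this case $\sub(\cF)\ge\dimH(K)\ge k$, so there is nothing more to prove. If $G(\cF)=G$, Lemma~\ref{basic}(a) provides an opaque family. Choose $a$ with $\max\{k-c,\sub(\cF)\}<a<b$ and apply Propositions~\ref{core} and~\ref{count}. When $\sub(\cF)<k$ we may take $b=k$, and \eqref{sharp} follows from \eqref{regular} and Lemma~\ref{basic}(b).
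\end{proof}

The inequality $Z_n(a)<1$ involves only finitely many words. If the opaque family survives perturbations of $\cF$, so does this inequality, whether or not the rotations remain algebraic. This leads to our second theorem. Let $\cS(r,N)\subset(G\times\R^d)^N$ be the open set of parameters $(O_i,t_i)_{i=1}^N$ for which the system $\{x\mapsto rO_ix+t_i\}_{i=1}^N$ is strongly separated. Its attractor then has dimension $-\log N/\log r$.

\begin{theorem}\label{generic}
For every $d-1<s<d$ there is $r_0>0$ with the following property. If $r\le r_0$ and $N\ge r^{-s}$, then $\cS(r,N)$ has an open and dense subset $\Omega$ such that, for all parameters in $\Omega$, every visible part of the attractor satisfies \eqref{sharp}.

Moreover, if the rotations $O_i$ are algebraic and $\sub(\cF)<d-1$, then $(O_i,t_i)_i\in\Omega$ for Lebesgue almost all $(t_i)_i$ with $(O_i,t_i)_i\in\cS(r,N)$.
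\end{theorem}

Note that on $\cS(r,N)$ all words are reduced, so $\sub(\cF)$ does not depend on the translations. We need two more results. The first is a $p$-adic ping-pong argument in the manner of Tits \cite{T}.

\begin{lemma}\label{pingpong}
Let $D:=\dim W$. There is $J=J(d)$ such that $G^N$ contains a dense set of tuples of rational matrices with the following property: for all $n$, each coset of a proper closed subgroup contains $O_u$ for at most $J(n+1)D^n$ words $u$ of length $n$.
\end{lemma}

\begin{proof}
Every proper closed subgroup $H$ has a subgroup of index at most $J(d)$ fixing a nonzero vector of $W$. If $\dim H>0$, this is because $H$ acts by $\pm1$ on the top exterior power of its Lie algebra. If $H$ is finite, Jordan's theorem shows that a subgroup of bounded index lies in a torus. So it suffices to bound by $(n+1)D^n$ the number of words with $\pi_W(O_u)z=z'$, for given nonzero $z,z'\in W$. If the $O_i$ are rational, these equations for $(z,z')$ are linear over $\Q$, and we may take $z$ and $z'$ rational.

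Fix a prime $p\equiv1\pmod4$. The group $\SO(d)$ is split over $\Q_p$, and over $\Q_p$ the representation $W$ is a sum of nontrivial absolutely irreducible representations. Let $g_0$ be an element of a split maximal torus on which all positive roots have absolute value greater than $1$. In each summand, $g_0$ has a simple dominant eigenvalue. Hence, as $M\to\infty$, the element $g_i:=x_ig_0^My_i$ contracts the complement of a hyperplane $H_i$ of the projective space of the summand to a point $e_i$, where $H_i$ depends on $y_i$ and $e_i$ on $x_i$. By irreducibility, a Zariski generic choice of $x_i,y_i\in\SO(d,\Q_p)$ ensures, in every summand, that the points $e_i$ are distinct, that no $e_i$ lies on any $H_j$, and that no $D$ of the hyperplanes have a common point.

By compactness there is $\vep>0$ such that the points $e_i$ are more than $3\vep$ away from each other and from the hyperplanes, and no point is within $\vep$ of $D$ hyperplanes. For large $M$, the element $g_i$ maps all points at distance at least $\vep$ from $H_i$ into $B(e_i,\vep)$, and so do all elements close to $g_i$. The Cayley transform shows that $\SO(d,\Q)$ is dense in $G\times\SO(d,\Q_p)$. So the rational tuples $(O_i)_i$ which are this close to $(g_i)_i$ are dense in $G^N$.

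Take such a tuple and a summand in which $z$ has a nonzero component, and apply the letters of $u$ to that component from right to left. Let $j$ be the number of initial steps at which the current point is within $\vep$ of the hyperplane of the letter being applied. Given $j$, these letters can be chosen in at most $D^j$ ways. Each later letter $i$ sends the current point into $B(e_i,\vep)$. These balls are disjoint, so the later letters can be recovered one at a time from $z'$. Summing over $0\le j\le n$ gives the bound.
\end{proof}

The second result produces a recurrent compact set of lines, a device taken from Moreira and Yoccoz \cite{MY}. Randomising the translations goes back to Falconer \cite{F88}.

\begin{proposition}\label{recurrent}
Let $k<s<d$, let $r$ be small depending only on $s$ and $d$, and let $N\ge r^{-s}$. Fix $O_1,\dots,O_N\in G$ and put $f_i(x):=rO_ix+t_i$. For almost all $t=(t_i)_i$ there are $n\ge1$ and a nonempty compact set $\cA$ of lines such that
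\begin{equation}\label{rec}
 \cA\subset\bigcup_{u\in\Lambda^n}f_u(\Int(\cA)).
\end{equation}
\end{proposition}

\begin{proof}
Put $\gamma:=s-k$ and $\beta:=\gamma/(8d)$, and fix an integer $m>2k(d+1)/\beta$. Let $t$ be a standard Gaussian vector in $\R^{dN}$, and let $\|\cdot\|_{2m}$ be the $L^{2m}$-norm with respect to $t$. Constants denoted by $C_m$ depend only on $m$ and $d$, while implicit constants may also depend on $r$ and $N$. We assume that $r\le1/(50m)$.

\emph{Step 1: a moment estimate.} Let $\theta\in S^k$, $n\ge1$ and $R\ge1$, and let $c_u$ be measurable functions on $\theta^\perp$ which are bounded by $1$ and do not depend on $t$. We claim that
\begin{equation}\label{moment}
 X:=N^{-n}\sum_{u\in\Lambda^n}\int_{R\le|\xi|\le2R}c_u(\xi)e^{-\mathrm i\xi\cdot f_u(0)}\,d\xi\quad\text{satisfies}\quad\|X\|_{2m}\lesssim\frac{(1+Rr^n)^d}{R^{\gamma/4}},
\end{equation}
where the integral is taken in $\theta^\perp$.

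Let $u^1,\dots,u^{2m}$ be independent and uniform in $\Lambda^n$. Let $\Xi$ be the set of $\xi=(\xi_p)_p\in(\theta^\perp)^{2m}$ with $1\le|\xi_p|\le2$ for all $p$. Define random linear maps $B_l,T_l\colon(\theta^\perp)^{2m}\to(\R^d)^N$ by
\[
 (B_l\xi)_i:=\sum_{p\,:\,u^p_{l+1}=i}O_{u^p|_l}^{-1}\xi_p,\qquad T_0:=0,\qquad T_{l+1}:=r^{-1}(T_l+B_l).
\]
Then $\sum_p\xi_p\cdot f_{u^p}(0)=r^nT_n\xi\cdot t$. Expanding $|X|^{2m}$ and integrating in $t$ gives
\begin{equation}\label{gauss}
 \|X\|_{2m}^{2m}\le R^{2mk}\,\E\int_\Xi\exp\bigl(-\tfrac12|Rr^nT_n\xi|^2\bigr)\,d\xi.
\end{equation}
Since $|B_l\xi|\le4m$ on $\Xi$, we have
\begin{equation}\label{tail}
 |T_l\xi-r^{j-l}T_j\xi|\le8m\quad\text{for }l\le j\le n\text{ and }\xi\in\Xi.
\end{equation}
In particular, the sets $\Xi_l:=\{\xi\in\Xi\mid|T_l\xi|\le20m\}$ decrease with $l$. Put $\Phi_l:=\det(\Id+T_l^*T_l)^{-1/2}$ if $\Xi_l\ne\emptyset$, and $\Phi_l:=0$ otherwise. The volume of $\Xi_l$ is at most $C_m\Phi_l$. We show that
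\begin{equation}\label{onestep}
 \E\Phi_{l+1}\le C_mr^{(s+k)m}\E\Phi_l.
\end{equation}

Condition on the first $l$ letters of all the words, and write $T:=T_l$ and $B:=B_l$. Let $\Pi$ be the orthogonal projection onto the range of $T$, let $Q_i$ be the projection onto the $i$th factor of $(\R^d)^N$, and put $\eta:=(10m)^{-2}$. Call a letter $i$ \emph{ordinary} if $\|Q_i\Pi\|\le\eta$. The squared Hilbert--Schmidt norms of the maps $Q_i\Pi$ add up to at most $2mk$, so all but $C_m$ letters are ordinary. Let $q$ be the number of distinct ordinary letters among $u^1_{l+1},\dots,u^{2m}_{l+1}$, and let $Q$ be the sum of the corresponding projections $Q_i$. Then $|QT\xi|\le\eta\sqrt{2m}|T\xi|$. A given value of $q$ has probability at most $C_mN^{q-2m}\le C_mr^{s(2m-q)}$.

If $\xi\in\Xi_{l+1}$, then $|QB\xi|\le r|T_{l+1}\xi|+|QT\xi|<1$. An ordinary letter occurring exactly once, in $u^p$ say, would give $|QB\xi|\ge|\xi_p|\ge1$. So $\Phi_{l+1}=0$ unless $q\le m$.

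Next, choose one index $p$ for each of the $q$ letters. The vectors $\xi$ supported on these indices form a subspace of dimension $kq$, on which
\[
 |\xi|=|B\xi|=|QB\xi|\le|(T+B)\xi|+\tfrac12|T\xi|\le\tfrac32|(T+B)\xi|+\tfrac12|\xi|.
\]
Hence at least $kq$ singular values of $T+B$ are at least $\frac13$. As $\|B\|\le C_m$, we obtain
\[
 \det(\Id+T_{l+1}^*T_{l+1})\ge\frac{\det(\Id+(T+B)^*(T+B))}{(10r^2)^{kq}}\ge\frac{\det(\Id+T^*T)}{C_mr^{2kq}}.
\]
Thus $\Phi_{l+1}\le C_mr^{kq}\Phi_l$. Since $s(2m-q)+kq\ge(s+k)m$ for $q\le m$, \eqref{onestep} follows.

Take $r$ so small that the constant in \eqref{onestep} is at most $r^{-\gamma m/4}$. Let $j\le n$ be the largest integer with $Rr^j\ge1$. If $j=0$, then \eqref{moment} is trivial. Otherwise \eqref{tail} shows that the integrand in \eqref{gauss} is at most $e^{-j^2/2}$ unless $|T_j\xi|\le j+8m$, and that in the latter case $\xi\in\Xi_l$ for $l:=j-\lceil\log j\rceil$. Therefore
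\[
 \|X\|_{2m}^{2m}\lesssim R^{2mk}\bigl(e^{-j^2/2}+r^{(2k+3\gamma/4)ml}\bigr)\lesssim\bigl(R^kr^{(k+\gamma/4)j}\bigr)^{2m}.
\]
As $r^j\lesssim R^{-1}+r^n$, this proves \eqref{moment}.

\emph{Step 2: uniform convergence.} For a function $g$ on the space of lines, define
\[
 \mathcal Lg(\ell):=N^{-1}r^{-k}\sum_ig(f_i^{-1}(\ell))\quad\text{and}\quad\bar g(\theta):=\int_{\theta^\perp}g(y+\R\theta)\,dy.
\]
Let $g$ be smooth and compactly supported, and let $\ell=z+\R\theta$. Fourier inversion in $\theta^\perp$ gives
\[
 \mathcal L^ng(\ell)=(2\pi)^{-k}N^{-n}\sum_{u\in\Lambda^n}\int\widehat{g_u}(r^n\xi)e^{\mathrm i\xi\cdot(z-f_u(0))}\,d\xi,
\]
where $g_u(y):=g(O_u^{-1}(y+\R\theta))$. The functions $\widehat{g_u}$ do not depend on $t$, and they are Lipschitz and rapidly decreasing, uniformly in $u$ and $\theta$. If $\bar g=0$, then $|\widehat{g_u}(\zeta)|\lesssim|\zeta|$. Summing \eqref{moment} over dyadic $R$ then gives $\|\mathcal L^ng(\ell)\|_{2m}\lesssim r^{\gamma n/4}\le r^{\beta n}$. If $\bar g=1$, the frequencies $|\xi|\le r^{-n/(2d)}$ contribute $O(r^{n/2}(1+|t|))$ to $\mathcal L^{n+1}g(\ell)-\mathcal L^ng(\ell)$, because the integrands differ by $O(r^n|\xi|(1+|t|))$. Applying \eqref{moment} to the other frequencies of both terms gives $\|\mathcal L^{n+1}g(\ell)-\mathcal L^ng(\ell)\|_{2m}\lesssim r^{\beta n}$.

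It suffices to consider $t$ in a bounded set, so that all the attractors lie in a ball $B_0$. The functions $\mathcal L^ng$ are then supported in a fixed compact set of lines and are $O(r^{-dn})$-Lipschitz. This compact set has an $r^{(d+1)n}$-net with $O(r^{-2k(d+1)n})$ elements. By Markov's inequality, each of the two quantities above exceeds $r^{\beta n/2}$ in modulus at a given line with probability $O(r^{\beta mn})$. By the choice of $m$ and the Borel--Cantelli lemma, almost surely $\mathcal L^ng$ converges uniformly when $\bar g=1$, and converges uniformly to zero when $\bar g=0$.

Apply this to some $g_0\ge0$ with $\bar g_0=1$ which is positive on the lines meeting the closed ball $2B_0$. The limit $F\ge0$ is continuous and vanishes on the lines missing $K$, and it satisfies $\mathcal LF=F$ and $\bar F=1$. Since $\mathcal L$ is positive and the functions $\mathcal L^ng_0$ are uniformly bounded, the operators $\mathcal L^n$ are uniformly bounded on the functions supported on the lines meeting $2B_0$. By approximation with a countable family of smooth functions, almost surely $\mathcal L^ng\to0$ uniformly for \emph{all} continuous $g$ with $\bar g=0$ supported on the lines meeting $B_0$.

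\emph{Step 3: conclusion.} Choose $\vep>0$ so small that $g:=\max\{F-2\vep,0\}$ satisfies $\bar g\ge\frac12$. Applying Step 2 to $g/\bar g-F$, we see that $\mathcal L^n(g/\bar g)\to F$ uniformly. So, for large $n$, every line $\ell$ in $\cA:=\{F\ge\vep\}$ satisfies $F(f_u^{-1}(\ell))>2\vep$ for some $u\in\Lambda^n$. This gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Choose $r_0$ so that Proposition~\ref{recurrent} applies and $r_0^{-k}>D$. Let $\Omega$ be the interior of the set of parameters in $\cS(r,N)$ for which all visible parts satisfy \eqref{sharp}. The tuples of Lemma~\ref{pingpong} are dense and give $\sub(\cF)\le-\log D/\log r<k$. Since $\cS(r,N)$ is open, the density of $\Omega$ follows from the last assertion of the theorem, which we now prove.

Let $\omega_0\in\cS(r,N)$ have algebraic rotations with $\sub(\cF)<k$ and translations for which \eqref{rec} holds. Then $G(\cF)=G$, since otherwise $\sub(\cF)\ge s$. Indicating the dependence on the parameter by a superscript, put $\cU^\omega:=\bigcup_{u\in\Lambda^*}f_u^\omega(\Int(\cA))$. The set $\{(\omega,\ell)\mid\ell\in\cU^\omega\}$ is open, and $\cU^{\omega_0}$ contains lines of every direction. By compactness, both this and \eqref{rec} remain true for $\omega$ near $\omega_0$. Iterating \eqref{rec} shows that each line of $\cA$ passes arbitrarily close to $K^\omega$, and hence meets it. So $\cU^\omega$ is opaque for these $\omega$. We use the same ball $B$ for all of them.

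Proposition~\ref{core} gives $a<k$ and $n$ with $Z_n^{\omega_0}(a)<1$. For every $u\in\Lambda^n$, the set $\{(\omega,\theta)\mid u\in\cP^\omega_\theta\}$ is closed, so $Z_n^\omega(a)$ is upper semicontinuous in $\omega$. Thus $Z_n^\omega(a)<1$ near $\omega_0$. Proposition~\ref{count} with $b=k$ and Lemma~\ref{basic}(b) show that $\omega_0\in\Omega$.
\end{proof}

\section{Examples}\label{examples}

We begin with explicit rotations to which both theorems apply.

\begin{example}\label{free}
Let $R_1$ and $R_2$ be the rotations of $\R^3$ by the angle $\arccos\frac35$ about two coordinate axes. They are rational and generate a free group \cite{S}, so the rotations $O_i:=R_1^iR_2R_1^{-i}$, $i=1,\dots,N$, are free. Fix $2<s<3$, a small $r$ and $N:=\lceil r^{-s}\rceil$. The unit ball contains $N$ points $t_i$ with mutual distances greater than $5r$, and any such choice gives a strongly separated system. As in Corollary~\ref{corollary}, $\sub(\cF)=0$. By Theorem~\ref{generic}, almost every such choice gives a Cantor set of dimension at least $s$ all of whose visible parts have positive and finite area. This remains true after any sufficiently small change of the rotations and translations.
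\end{example}

The next example shows that the uniform estimate in Theorem~\ref{main} fails if the condition $b>\sub(\cF)$ is dropped.

\begin{example}\label{dragon}
Let $K_0\subset\mathbb C$ be the twin dragon, the attractor of the maps $z\mapsto(z+j)/(-1+\mathrm i)$, $j=0,1$. It is the closure of its interior, its lattice translates tile the plane, and $\dimH(\partial K_0)>\frac32$. The set $K:=K_0\times[0,1]$ is generated by eight maps with ratio $\frac12$ and rational rotations. They satisfy the open set condition, and all projections of $K$ have interior points.

By the tiling property there is $c_0>0$ such that every disc $B(x,\delta)$ with $x\in\partial K_0$ and $\delta\le1$ contains a disc of radius $c_0\delta$ inside $K_0$ and another outside $K_0$. Move from the centre of the second disc to the first along a direction taken from a fixed finite set, and stop on hitting $K_0$. This gives a point $x'\in K_0\cap B(x,\delta)$ and a unit vector $e$ from a fixed finite set such that $x'+\rho e\notin K_0$ for $0<\rho\le c_0\delta$. The whole segment $\{x'\}\times[0,1]$ is visible from a remote hyperplane in the direction $(c_0\delta e,1)$. One vector $e$ serves for a fixed proportion of a maximal $4\delta$-separated subset of $\partial K_0$. So for every small $\delta$ there is a visible part $V$, from a hyperplane having $K$ on one side, with $\cN(V,\delta)\gtrsim\delta^{-5/2}$.
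\end{example}

\begin{remark}
Algebraicity enters Theorem~\ref{main} only through Lemma~\ref{dioph}. We do not know whether the set $\Omega$ has full measure when the rotations also vary. The case $d=4$ is excluded because Theorem~\ref{flat} and the construction of fixed vectors in $W$ use the simplicity of $\mathfrak g$. The hypothesis on projections is used only to find an opaque family. Jin and Sahlsten \cite{JS} proved that all projections $P_\theta(K)$ have positive measure when $G(\cF)=G$ and $\dimH(K)>d-1$; see also \cite{ARW} for regularity under a spectral gap assumption. We do not know whether they always have interior points. Finally, the smallness of $r$ in Theorem~\ref{generic} can be arranged by iteration: every strongly separated system with a common ratio and dimension larger than $d-1$ has an iterate which is a limit of systems in $\Omega$.
\end{remark}

\begin{thebibliography}{99}
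\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Smooth projections of self-similar measures}, arXiv:2607.15635.
\bibitem{AJJRS} I. Arhosalo, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, M. Rams and P. Shmerkin, \emph{Visible parts of fractal percolation}, Proc. Edinb. Math. Soc. 55 (2012).
\bibitem{BS} Y. Benoist and N. de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. 205 (2016).
\bibitem{BG} J. Bourgain and A. Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $SU(2)$}, Invent. Math. 171 (2008).
\bibitem{D} D. D\k{a}browski, \emph{Visible parts and slices of Ahlfors regular sets}, Discrete Anal. 2024:17.
\bibitem{F88} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988).
\bibitem{FF} K. J. Falconer and J. M. Fraser, \emph{The visible part of plane self-similar sets}, Proc. Amer. Math. Soc. 141 (2013).
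\bibitem{HJL} Y. He, C. Jian and Y. Liang, \emph{Visibility problem in higher dimensions}, arXiv:2609.35388.
\bibitem{JJMO} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, P. MacManus and T. C. O'Neil, \emph{Visible parts and dimensions}, Nonlinearity 16 (2003).
\bibitem{JJSW} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, V. Suomala and M. Wu, \emph{On dimensions of visible parts of self-similar sets with finite rotation groups}, Proc. Amer. Math. Soc. 150 (2022), arXiv:2101.01017.
\bibitem{JS} X. Jin and T. Sahlsten, \emph{Absolute continuity of projections and dimension conservation for self-similar sets and measures}, arXiv:2609.29301.
\bibitem{LT} Z. Li and K. Taylor, \emph{Improved estimate for visible parts of planar Ahlfors-regular sets}, arXiv:2611.36647.
\bibitem{Mat04} P. Mattila, \emph{Hausdorff dimension, projections, and the Fourier transform}, Publ. Mat. 48 (2004).
\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001).
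\bibitem{O23} T. Orponen, \emph{On the dimension of visible parts}, J. Eur. Math. Soc. 25 (2023).
\bibitem{O26} T. Orponen, \emph{Planar sets with large visible parts}, arXiv:2606.29839.
\bibitem{OR} T. Orponen and A. Rutar, preprint, arXiv:2606.06965.
\bibitem{R} E. Rossi, \emph{Visible part of dominated self-affine sets in the plane}, Ann. Fenn. Math. 46 (2021).
\bibitem{S} S. \'Swierczkowski, \emph{A class of free rotation groups}, Indag. Math. 5 (1994).
\bibitem{T} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).
\bibitem{W} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.
\bibitem{Z} M. P. W. Zerner, \emph{Weak separation properties for self-similar sets}, Proc. Amer. Math. Soc. 124 (1996).
\end{thebibliography}

\end{document}
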